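\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Exact stability diagram of a phase oscillator network on a circle
with infinite-range Mexican-hat-type interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linear stability problem for the oscillator network of Uezu,
Kimoto and Okada, with interaction $J_0+J_1\cos(\theta_i-\theta_j)$.
For every symmetric one-humped frequency density, we classify the
stationary solutions and show that the spinning solution can be stable
only for $J_1>J_0$, and the pendulum solution only for $2J_0<J_1<3J_0$.
For all scale mixtures of Gaussians, including the Gaussian and Lorentzian
densities, we prove the complete phase diagram: there are exactly four
stable phases, bistability occupies a single band, and a unique saddle
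solution exists precisely inside this band. The same theorem holds for the
XY model at every positive temperature. It fails for general one-humped
densities, for which we construct a fifth stable phase.
\begin{description}
\item[PACS numbers] 05.45.Xt \ 05.45.-a \ 05.20.-y
\end{description}
\end{abstract}

\maketitle

Populations of rhythmic elements, from pacemaker cells to flashing insects,
can settle on a common rhythm although their members differ. When the
coupling depends on position, several spatial patterns may be possible
under the same conditions, and one needs to know which of them are stable.

The phase description of such populations goes back to Winfree
\cite{winfree} and Kuramoto \cite{kuramoto}; see \cite{review} for a
review. For uniform coupling, Mirollo and Strogatz \cite{MS} found the
spectrum of the partially synchronized state, and Dietert, Fernandez and
G\'erard-Varet \cite{DFG} proved its nonlinear stability. For
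position-dependent coupling, Chiba and Medvedev \cite{CM} treated the onset
of synchronization. Omel'chenko, Wolfrum and Laing \cite{OWL} used the
Ott--Antonsen reduction \cite{OA} to find the stability of uniformly
twisted states with Lorentzian frequencies.

Uezu, Kimoto and Okada \cite{UKO12,UKO13} introduced a network on a circle
with a Mexican-hat-type interaction. From its self-consistent equations
(SCEs) they obtained paramagnetic (P), uniform (U), spinning (S) and
pendulum (Pn) solutions, together with a further unstable branch. They
located the bistable regions by the points where this branch meets the
others, and compared the results with simulations. They made a parallel
study of the XY model \cite{XY}. With Kiyokawa \cite{UKKO}, they proved
that the U, S and Pn branches are unique for one-humped densities and
correspond one to one in the two models. That paper leaves the stability
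analysis of the oscillator network, and the correspondence of stabilities,
as open problems. To our knowledge, it has also not been shown that the
four phases are the only stable ones, or that each boundary is crossed only
once.

In this paper, we settle these questions at the level of linear stability.
Theorem 1 classifies the solutions and gives stability conditions for every
one-humped density. Theorem 2, the main result, gives the whole phase
diagram for every Gaussian scale mixture and for the XY model. Theorem 3
shows that one-humpedness alone does not imply this diagram. The solutions
found in \cite{UKO12,UKO13} and their SCEs are rederived only to keep the
argument self-contained. No step relies on numerical computation.

We begin with the model. Oscillator $i$ sits at $\theta_i=2\pi i/N$ and obeys
\begin{equation}
\dot\phi_i=\omega_i+\frac1N\sum_j[J_0+J_1\cos(\theta_i-\theta_j)]
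\sin(\phi_j-\phi_i),
\end{equation}
with $J_0,J_1>0$. The frequencies are drawn from a density $g(\omega)$ that
is \emph{one-humped}, meaning continuous, even, and strictly decreasing for
$\omega>0$. We work in the limit $N\to\infty$ and write $\bra\cdot\ket$ for
the average over $\theta$. Then $\dot\phi=\omega+\im(he^{-i\phi})$, where
the local field is
\[
h(\theta)=h_0+h_c\cos\theta+h_s\sin\theta=Ae^{i\alpha}.
\]
The coefficients $h_0/J_0$, $h_c/J_1$ and $h_s/J_1$ are the population
averages of $e^{i\phi}$, $e^{i\phi}\cos\theta$ and $e^{i\phi}\sin\theta$,
which are the order parameters of \cite{UKO12}. We put $p=A^2$.

As in \cite{kuramoto,UKO12}, a stationary solution has a constant field.
Oscillators with $|\omega|\le A$ rest at their stable phase, and the others
have their stationary density. The mean of $e^{i(\phi-\alpha)}$ at
frequency $\omega$ is then
\[
z_A=\frac{A}{s-i\omega},\qquad s=\sqrt{A^2-\omega^2},
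\]
where $s=-i\,{\rm sgn}(\omega)\Omega$ and $\Omega=\sqrt{\omega^2-A^2}$ for
$|\omega|>A$. The local order is $r(A)=\int gz_A\,d\omega=Aq(p)$. With
$r'=dr/dA$, we have
\begin{equation}
\begin{split}
q&=\int_0^\pi g(A\cos\gamma)\sin^2\gamma\,d\gamma,\\
r'&=\int_0^\pi g(A\cos\gamma)\cos^2\gamma\,d\gamma .
\end{split}
\label{qr}
\end{equation}
Thus $r'$ is positive, continuous and strictly decreasing, and $r$ rises
from $0$ to $1$. It follows that $q$ falls strictly from
$q(0)=r'(0)\equiv1/J_c$ to $0$, where $J_c=2/(\pi g(0))$, and that
$r'/q\to0$ as $A\to\infty$. It also follows that
\begin{equation}
\rho\equiv-\frac{dq}{dp}=\frac{q-r'}{2p}>0,
\label{rho}
\end{equation}
and that $p^{3/2}\rho=(r-Ar')/2$ is strictly increasing.

Nothing is lost by ignoring fields that rotate as $e^{i\nu t}$. The
symmetry of the interaction requires the total torque
\[
\Bigl\bra A\int_0^\infty[g(\omega+\nu)-g(\omega-\nu)]\,
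\im z_A\,d\omega\Bigr\ket
\]
to vanish. For $h\ne0$ it has the sign of $-\nu$, so $\nu=0$.

Next we put the SCEs in variational form. They read $h_0=J_0\bra qh\ket$,
$h_c=J_1\bra qh\cos\theta\ket$ and $h_s=J_1\bra qh\sin\theta\ket$. Their
solutions are the critical points of the $C^2$ function of six real
variables
\begin{equation}
E=\frac{|h_0|^2}{J_0}+\frac{|h_c|^2+|h_s|^2}{J_1}-\bra F(p)\ket,
\quad F(p)=\int_0^pq .
\label{E}
\end{equation}
For real $f=f_0+f_c\cos\theta+f_s\sin\theta$, define the quadratic form
\[
Q[f]=f_0^2/J_0+(f_c^2+f_s^2)/J_1-\bra qf^2\ket .
\]
The SCEs say that $\re h$ and $\im h$ lie in the kernel of $Q$. The
second-order term of $E$ under $h\to h+k$ is
\begin{equation}
H[k]=Q[\re k]+Q[\im k]+2\bra\rho\,(\re\bar hk)^2\ket .
\label{H}
\end{equation}

We now relate $H$ to the dynamics. In any field $h(t)$, Poisson kernels and
point masses in $\phi$ keep their form, and their first moment obeys
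$\dot z=i\omega z+(h-\bar hz^2)/2$ \cite{OA}. The stationary distributions
are of this form. A mode growing as $e^{\lambda t}$ with $\re\lambda>0$ is
their response to a field switched on at $t=-\infty$, so it is obtained by
linearizing this equation. Writing $ke^{-i\alpha}=k_\parallel+ik_\perp$,
and measuring $\delta z$ in the same local frame, we find
\[
\delta\dot z=-s\,\delta z+\tfrac12(1-z_A^2)k_\parallel
+\tfrac i2(1+z_A^2)k_\perp .
\]
Under $\omega\to-\omega$, both $s$ and $z_A$ are conjugated. The two
components therefore decouple after integration over $\omega$, with
susceptibilities
\begin{align}
\chi_{\parallel,\perp}(\lambda)
&=\int g\,\frac{1\mp z_A^2}{2(\lambda+s)}\,d\omega\nonumber\\
&=\int_0^A\frac{2gm\,d\omega}{\lambda+s}
+\int_A^\infty\frac{2gm\lambda\,d\omega}{\lambda^2+\Omega^2}.
\label{chi}
\end{align}
Here $m_\parallel=\omega^2/A^2$ for $\omega<A$,
$m_\parallel=\omega/(\omega+\Omega)$ for $\omega>A$, and
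$m_\perp=1-m_\parallel$. For uniform coupling, these are the characteristic
functions studied in \cite{MS,DFG}. A growing mode exists exactly when the
symmetric $6\times6$ matrix of the form
\[
H_\lambda=\frac{|k_0|^2}{J_0}+\frac{|k_c|^2+|k_s|^2}{J_1}
-\bra\chi_\parallel k_\parallel^2+\chi_\perp k_\perp^2\ket
\]
is singular. We call a solution \emph{stable} if it has no growing mode.

Let $\im\lambda\neq0$. For either susceptibility, (\ref{chi}) gives
$\im\chi=-\im\lambda\int_0^\infty gw\,d\omega$, where
\[
w=\frac{2m}{|\lambda+s|^2}\ (\omega<A),\quad
w=\frac{2m(|\lambda|^2-\Omega^2)}{|\lambda^2+\Omega^2|^2}\ (\omega>A).
\]
The function $w$ changes sign once, from positive to negative, at
$\omega_*=(A^2+|\lambda|^2)^{1/2}$. The factor multiplying $g$ in the first
line of (\ref{chi}) is analytic for $\im\omega>0$ and equals
$i/(2\omega)+O(\omega^{-2})$ at infinity. Its symmetric integral over the
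real axis is therefore $\pi/2$, which is real. Hence
$\int_0^\infty w\,d\omega=0$, and
\[
\int_0^\infty gw\,d\omega=\int_0^\infty[g(\omega)-g(\omega_*)]\,w\,d\omega>0 .
\]
Thus $\im(v^\dagger H_\lambda v)\ne0$ for every nonzero complex vector $v$,
and all growth rates are real.

The same sign property, with analyticity in $\lambda$, shows that both
susceptibilities decrease strictly for real $\lambda>0$. They vanish as
$\lambda\to\infty$, and (\ref{chi}) gives $\chi_\parallel\to r'$ and
$\chi_\perp\to q$ as $\lambda\to0$. So $H_\lambda$ increases strictly from
$H$ to a positive definite form. We conclude that \emph{the number of
growing modes equals the number of negative eigenvalues of $H$}.

Let us find all solutions of the SCEs. We identify solutions related by a
global phase, or by a rotation or reflection of the circle. If $\re h$ and
$\im h$ are linearly dependent, these symmetries bring $h$ to the real form
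$a+c\cos\theta$.

Otherwise they span a plane in the kernel of $Q$. This plane meets the span
of $\cos\theta$ and $\sin\theta$, so after a rotation it contains
$\sin\theta$. Pairing $\sin\theta$ with $1$ and with $\cos\theta$ gives
$\bra q\sin\theta\ket=\bra q\sin\theta\cos\theta\ket=0$. The odd part
$p_{\rm o}$ of $p(\theta)$ is a combination of $\sin\theta$ and
$\sin\theta\cos\theta$, so
\[
0=2\bra qp_{\rm o}\ket
=\bigl\bra[q(p(\theta))-q(p(-\theta))]\,p_{\rm o}\bigr\ket .
\]
Since $q$ is strictly decreasing, this forces $p_{\rm o}=0$. Now write
$h=w_1f+w_2\sin\theta$ with $f$ real and even. Then $p_{\rm o}=0$ means
$\re(w_1\bar w_2)=0$. In every case, therefore,
\begin{equation}
h=a+c\cos\theta+ib\sin\theta,\qquad a,b,c\ge0 .
\label{form}
\end{equation}
With $q_n=\bra q\cos n\theta\ket$, $\mu=2/J_1$ and $\delta=1/J_0-\mu$, the
SCEs become
\begin{equation}
\begin{split}
(\mu+\delta)a&=aq_0+cq_1,\qquad \mu b=b(q_0-q_2),\\
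\mu c&=2aq_1+c(q_0+q_2).
\end{split}
\label{sce}
\end{equation}
If $a=0$ and $b,c>0$, they give $q_2=0$. This forces $b=c$, because $p$ is
then a constant plus $\frac12(c^2-b^2)\cos2\theta$. Six types remain:
\begin{align*}
&\text{P: } h=0, &&\text{U: } h=a>0,\\
&\text{S: } h=Ae^{i\theta},\ A>0, &&\text{Pn: } a,b>0,\ c=0,\\
&\text{C (collinear): } b=0,\ c>0, &&\text{M (mixed): } a,b,c>0 .
\end{align*}
The case $a=c=0$, $b>0$ is equivalent to a C solution. Both Pn and M
solutions belong to the class called Pn in \cite{UKO12}.

We examine their stability in turn. For P, we have
$H=Q[\re k]+Q[\im k]$ with $q=1/J_c$, so P is stable exactly when
$J_0\le J_c$ and $J_1\le2J_c$. The U solution has $q=1/J_0$ and exists for
$J_0>J_c$. Since $Q[f]=[1/J_1-1/(2J_0)](f_c^2+f_s^2)$, it is stable exactly
when $J_1\le2J_0$.

For a C solution, rotation of the circle gives the null vector
$k=\sin\theta$ of $H$. Hence
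\begin{equation}
H[i\sin\theta]=Q[\sin\theta]=-2\bra\rho h^2\sin^2\theta\ket<0,
\label{Cun}
\end{equation}
and every C solution is unstable.

The S solution has $q=2/J_1$ and exists for $J_1>2J_c$. For
$k=k_0+k_+e^{i\theta}+k_-e^{-i\theta}$,
\[
H=(\delta+p\rho)|k_0|^2+p\rho\,[2(\re k_+)^2+|k_-|^2].
\]
It is stable exactly when
\begin{equation}
\delta+p\rho=\frac1{J_0}-\frac1{J_1}-\frac{r'}2\ge0 ,
\label{Scond}
\end{equation}
that is, when $1/J_0\ge(q+r')/2$. The right side decreases from $1/J_c$ to
$0$ as $A$, and with it $J_1$, increases. So S is stable whenever it exists
if $J_0\le J_c$. If $J_0>J_c$, it is stable exactly for
$J_1\ge J_{\rm S}(J_0)$, where this curve is given parametrically by
\begin{equation}
J_0=\frac2{q+r'},\qquad J_{\rm S}=\frac2q,\qquad A>0 .
\label{JS}
\end{equation}
In particular $J_0<J_{\rm S}<2J_0$, and $J_{\rm S}/J_0\to1$ as
$J_0\to\infty$.

For Pn and M, the symmetry $h(\theta)\to\bar h(-\theta)$ splits $H$ into
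two three-dimensional blocks. The even block consists of the variations of
$a,b,c$. The odd block contains the independent null vectors $ih$ and
$dh/d\theta$, and also the vector $\sin\theta$, on which $H>0$. The odd
block is thus non-negative, and only $E(a,b,c)$ matters. Put
\[
a=\sqrt L\cos(\psi/2),\quad c=\sqrt L\sin(\psi/2),\quad 0\le\psi\le\pi .
\]
At fixed $\psi$, both $p$ and the quadratic part of (\ref{E}) are linear in
$(L,b^2)$. Since $\rho>0$, \emph{$E$ is strictly convex in $(L,b^2)$ at
fixed $\psi$}, with positive definite Hessian for $L,b>0$. The even block
therefore has at least two positive eigenvalues.

For Pn we have $p=a^2+b^2\sin^2\theta$. Since $E$ is even in $c$, stability
is decided by $H[\cos\theta]=2a^2\bra\rho\cos^2\theta\ket-q_2$. Integration
by parts gives $q_2=2b^2\bra\rho\cos^2\theta\sin^2\theta\ket$. Using also
(\ref{rho}) and (\ref{sce}), we obtain $H[\cos\theta]=2D$, where
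\begin{align}
D&=\bra\rho\cos^2\theta\,(a^2-b^2\sin^2\theta)\ket,\label{D1}\\
2D&=\frac3{J_1}-\frac1{J_0}-\bra r'\cos^2\theta\ket .\label{D2}
\end{align}

At fixed $J_0>J_c$, the Pn solutions form a single branch \cite{UKKO}.
Indeed, $q_0=1/J_0$ makes $a$ a decreasing function of $b$, running from
the U solution to $a=0$. Along this curve $1/J_1=\bra q\sin^2\theta\ket$,
and the Cauchy--Schwarz inequality gives
\[
\frac{d(1/J_1)}{d(b^2)}=-\bra\rho\sin^4\theta\ket
+\frac{\bra\rho\sin^2\theta\ket^2}{\bra\rho\ket}<0 .
\]
So $J_1$ increases strictly from $2J_0$. By (\ref{D1}), $D>0$ near the
start of the branch. Near its end $D<0$, because
$a^2\bra\rho\ket=\bra p\rho\cdot a^2/p\ket\to0$ by dominated convergence,
while $q_2$ has a positive limit. We have proved the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $g$ be one-humped. Up to symmetry, every
stationary solution is of type P, U, S, Pn, C or M, and every C solution is
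unstable. P is stable exactly for $J_0\le J_c$, $J_1\le2J_c$, and U exactly
for $J_0>J_c$, $J_1\le2J_0$. S is stable exactly when (\ref{Scond}) holds,
which requires $J_1>J_0$. Pn is stable exactly when (\ref{D2}) is
non-negative, which requires $2J_0<J_1<3J_0$.}
\medskip

We turn to the M solutions, which are the main difficulty. Put
$\kappa=b^2-c^2$, so that
\begin{equation}
p=L+\kappa\sin^2\theta+L\sin\psi\cos\theta .
\label{pM}
\end{equation}
Here $q_1<0$ because $q$ is decreasing, and (\ref{sce}) gives
\begin{equation}
aq_1+cq_2=0,\qquad \delta=q_2(1-c^2/a^2).
\label{Meq}
\end{equation}
Hence $q_2>0$, and $a-c$ has the sign of $J_1-2J_0$. The rotation number,
which is the winding number of $h$ about the origin, is therefore $0$ for
$J_1>2J_0$ and $1$ for $J_1<2J_0$.

We claim that $\kappa>0$ for every M solution. Integration by parts gives
\begin{equation}
b(aq_1+cq_2)=\frac1\pi\int_0^\pi\rho\,\re h\,\im h\,
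\frac{dp}{d\theta}\,d\theta .
\label{ibp}
\end{equation}
Suppose that $\kappa\le0$. Since $\kappa\ge-c^2$, the derivative
$dp/d\theta=-2\sin\theta\,(ac-\kappa\cos\theta)$ is negative wherever
$\re h>0$ and $0<\theta<\pi$. If $a\ge c$, this makes (\ref{ibp}) negative,
contradicting (\ref{Meq}).

If $a<c$, the ellipse $h(\theta)$ surrounds the origin and has a polar
equation $A(\alpha)$. The integral in (\ref{ibp}) becomes
$\int_0^\pi W\ell'\sin2\alpha\,d\alpha$, with $\ell=\ln A$ and
$W=p^2\rho$. The numbers $A(\alpha)$ and $-A(\pi-\alpha)$ are the two roots
$\varrho$ of $(\varrho\cos\alpha-a)^2/c^2+\varrho^2\sin^2\alpha/b^2=1$. For
$0<\alpha<\pi/2$, their sum is positive, and
\[
A(\alpha)A(\pi-\alpha)=\frac{1-a^2/c^2}{\cos^2\alpha/c^2+\sin^2\alpha/b^2}
\]
is non-increasing because $b\le c$. Thus
$\ell'(\alpha)\le\ell'(\pi-\alpha)$ and $\ell'(\alpha)<0$. Also
$W(\alpha)>W(\pi-\alpha)$, because $p^2\rho$ increases with $p$. The
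combined contribution of $\alpha$ and $\pi-\alpha$ is at most
$[W(\alpha)-W(\pi-\alpha)]\,\ell'(\alpha)\sin2\alpha<0$. This is again a
contradiction, and the claim follows.

To go further, we assume
\begin{equation}
(-d/dp)^n\,r'(\sqrt p)\ge0\qquad(n\ge0,\ p>0).
\label{CM}
\end{equation}
By (\ref{qr}), this complete monotonicity holds for every Gaussian scale
mixture, $g(\omega)=\int_0^\infty e^{-\tau\omega^2}\Lambda(d\tau)$ with
$\Lambda$ a finite positive measure. The Gaussian, Lorentzian, Student and
Laplace densities are examples. Under (\ref{CM}), the function
$q=\int_0^1r'(Au)\,du$ is also completely monotone in $p$. By Bernstein's
theorem it is the Laplace transform of a positive measure. It is therefore
analytic for $\re p>0$, and $\rho_n\equiv(-d/dp)^n\rho>0$. Differentiating
$r'=q-2p\rho$ a total of $n+1$ times yields
\begin{equation}
p\,\rho_{n+1}\le(n+\tfrac32)\rho_n,\qquad n\ge0 .
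\label{rec}
\end{equation}

We now show that every M solution is unstable. Vary $\psi$ at fixed $L$ and
$\kappa>0$. Since $E=\delta a^2+\bra\mu p-F(p)\ket$, and $\bra p\ket$ does
not change, (\ref{pM}) gives
\begin{equation}
\partial_\psi E=L\sin\psi\,[\cos\psi\,Y(\sin\psi)-\delta/2],
\label{dE}
\end{equation}
where $Y(\xi)=-q_1/\xi$ at $\sin\psi=\xi$. Put $x=\cos\theta$ and
$p_{\rm e}=L+\kappa\sin^2\theta\ge L$. For $\xi<1$, Taylor expansion about
$p_{\rm e}$ gives
\[
Y=\sum_{n\ge0}Y_n\xi^{2n},\qquad
Y_n=\frac{L^{2n+1}}{(2n+1)!}\bra\rho_{2n}(p_{\rm e})\,x^{2n+2}\ket .
\]
Therefore
\begin{equation}
\frac{d}{d\psi}(Y\cos\psi)
=\sum_{n\ge1}[2nY_n-(2n-1)Y_{n-1}]\,\xi^{2n-1}.
\label{ser}
\end{equation}
We prove that every coefficient in (\ref{ser}) is negative.

Fix $n\ge1$, and write $G=\rho_{2n-2}(p_{\rm e})x^{2n}\ge0$ and
$y=L/p_{\rm e}\in(0,1]$. The required inequality is
\[
L^2\bra\rho_{2n}(p_{\rm e})x^{2n+2}\ket<(4n^2-1)\bra G\ket .
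\]
Two applications of (\ref{rec}) bound its left side by
$(4n^2-\frac14)\bra Gx^2y^2\ket$. It is thus enough to show that
$\bra GB_1\ket>0$, where
\[
B_1=4n^2-1-(4n^2-\tfrac14)x^2y^2 .
\]
The $\theta$ derivative of $Gx\sin\theta$ has zero average, which gives
\begin{multline*}
\bra G\,[(2n+2)x^2-(2n+1)]\ket\\
=2\bra\rho_{2n-1}(p_{\rm e})\,\kappa\sin^2\theta\,x^{2n+2}\ket .
\end{multline*}
Since $\kappa\sin^2\theta=p_{\rm e}(1-y)$, (\ref{rec}) bounds the right
side by $(4n-1)\bra Gx^2(1-y)\ket$. Hence $\bra GB_2\ket\ge0$, where
\[
B_2=2n+1-(2n+2)x^2+(4n-1)(1-y)x^2 .
\]
The combination $B_1-\frac34B_2$ is affine in $x^2$ and concave in $y$. Its
values are
\begin{align*}
&(2n+1)(2n-\tfrac74)>0 &&\text{at } x^2=0,\\
&(2n-1)(2n-\tfrac12)>0 &&\text{at } x^2=1,\ y=0,\\
&0 &&\text{at } x^2=1,\ y=1 .
\end{align*}
It is therefore positive for $x^2<1$, and
$\bra GB_1\ket>\frac34\bra GB_2\ket\ge0$, as required.

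At an M solution the bracket in (\ref{dE}) vanishes, so (\ref{ser}) gives
$\partial_\psi^2E<0$ if $\psi\ne\pi/2$. If $\psi=\pi/2$, then $\delta=0$,
and (\ref{dE}) gives $\partial_\psi^2E=-LY(1)<0$ directly. The even block
of $H$ thus has signature $(+,+,-)$. Every M solution is a nondegenerate
critical point of $E(a,b,c)$ with exactly one growing mode.

Next we show that the Pn branch loses stability only once. Along the branch
$a$ decreases and $b$ increases. It is therefore enough to prove that
$\partial D/\partial b<0$ and $\partial D/\partial a>0$ at every zero of
$D$. With $K=b/a$ and $v=K\sin\theta$, (\ref{D1}) reads
\[
D=\frac{2a^2}{\pi K^2}\int_0^K\rho\bigl(a^2(1+v^2)\bigr)(1-v^2)
\sqrt{K^2-v^2}\,dv .
\]
Differentiation in $K$ multiplies the integrand by $K/(K^2-v^2)$, which
increases with $v$. The integrand changes sign once, from positive to
negative. Hence $\partial D/\partial b<0$ where $D=0$.

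Since $\rho$ is strictly decreasing, (\ref{D1}) also gives
$D>\rho(2a^2)(4a^2-b^2)/8$. So $K>2$ where $D=0$. Put
$\eta=p\rho_1/\rho$, which lies in $(0,\frac32]$ by (\ref{rec}), and put
$u=v/\sqrt{1+v^2}$. At fixed $b$,
\[
\frac{\partial D}{\partial(a^2)}
=\bra\rho\cos^2\theta\,[1-\eta(1-2u^2)]\ket .
\]
The bracket is at least $f(u)=\min(3u^2-\frac12,1)$. The derivative is thus
at least a positive multiple of $\int p^{3/2}\rho\,f\cos\theta\,du$, taken
over $0<\theta<\pi/2$. The function $f$ changes sign only at $u=1/\sqrt6$,
and $p^{3/2}\rho$ increases with $u$. Replacing $p^{3/2}\rho$ by its value
at that point can only lower the integral. Finally, $K>2$ implies
$\cos\theta\ge\frac12$ for $u\le\sqrt3/2$, so
\[
\int f\cos\theta\,du\ge-\frac1{3\sqrt6}
+\frac12\Bigl(\frac1{3\sqrt6}+\frac{\sqrt3-\sqrt2}2\Bigr)>0 .
\]
Hence $D$ has exactly one zero on the branch. We call the corresponding
coupling $J_1=J_{\rm Pn}(J_0)$.

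The bound $J_{\rm Pn}<3J_0$ is sharp. At the threshold, (\ref{D2}) gives
\[
0<\frac{3J_0}{J_{\rm Pn}}-1=\frac{\bra r'\cos^2\theta\ket}{\bra q\ket}
\le\sup_{A\ge a}\frac{r'}q ,
\]
so $J_{\rm Pn}/J_0\to3$ provided that $a\to\infty$ as $J_0\to\infty$.
Suppose instead that $a\le a_0$ along a sequence. Then $b\to\infty$, and
$1/J_1=\bra q\sin^2\theta\ket\le1/b$. This gives
\[
J_1/J_0\ge bq_0\ge r(a_0)\bra b\,(a_0^2+b^2\sin^2\theta)^{-1/2}\ket
\to\infty,
\]
contradicting $J_1<3J_0$.

It remains to count the M solutions. Let $e(\psi)$ be the minimum of $E$
over $L,b^2\ge0$. The minimum exists because $F(p)\le2\sqrt p$. By strict
convexity the minimizer is unique and continuous in $\psi$. So $e$ is
$C^1$, and $e'$ is the $\psi$ derivative of $E$ at the minimizer. Let $e_*$
be the minimum of $E$ on $L=0$, which does not depend on $\psi$. Then
$e\le e_*$, with equality exactly when the minimizer has $L=0$.

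A C solution with $L>0$ is never a minimizer, because (\ref{Cun}) says that
$\partial E/\partial(b^2)<0$ there. The interior critical points of $e$
with $e<e_*$ are therefore exactly the M solutions, and $e''<0$ at each of
them. If $e(\pi)<e_*$, the minimizer at $\psi=\pi$ is S. If $e(0)<e_*$, the
minimizer at $\psi=0$ is U for $J_1\le2J_0$ and Pn otherwise. Conversely,
each of these solutions is the minimizer when it exists in the stated
range. Since $E$ is even in $a$ and in $c$,
\begin{equation}
\begin{split}
e'&=\tfrac12\psi\,\{LH[\cos\theta]+o(1)\}\quad(\psi\to0),\\
e'&=\tfrac12(\psi-\pi)\{LH[1]+o(1)\}\quad(\psi\to\pi).
\end{split}
\label{ends}
\end{equation}
Here $H[1]=\delta+p\rho$ for S, $H[\cos\theta]=2D$ for Pn, and
$H[\cos\theta]>0$ for U with $J_1\le2J_0$.

Suppose that $J_0>J_c$ and $J_{\rm S}<J_1<J_{\rm Pn}$. Then $e<e_*$ at both
ends. At the point where $e_*$ is attained,
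\[
\partial_LE=\cos^2(\psi/2)\,Q[1]+\sin^2(\psi/2)\,Q[\cos\theta].
\]
By convexity this is negative at both ends. It is then negative for every
$\psi$, so $e<e_*$ throughout. By (\ref{ends}), $e$ has an interior
maximum, which is an M solution.

Conversely, suppose that there is an M solution at $\psi_*$. Then $e'>0$ on
$(0,\psi_*)$. Otherwise, the largest zero of $e'$ in this interval would
have $e<e(\psi_*)<e_*$. It would be a strict local maximum, although $e'>0$
just to its right. In the same way, $e'<0$ on $(\psi_*,\pi)$. So the M
solution is unique, and $e<e_*$ at both ends. By (\ref{ends}), both end
solutions are stable, which means $J_0>J_c$ and
$J_{\rm S}\le J_1\le J_{\rm Pn}$. Equality is impossible, because a
nondegenerate critical point persists under small changes of $J_1$.

The same analysis applies to the XY model at inverse temperature $\beta$.
Its free energy per spin is $E/2$ with $r=I_1(\beta A)/I_0(\beta A)$
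\cite{XY,UKKO}, so that $J_c=2/\beta$. In this model, stability means
$H\ge0$. Our study of $E$ used only (\ref{CM}) and the properties of $r$
stated after (\ref{qr}). These properties follow from (\ref{CM}), since $r$
rises from $0$ to $1$ and $r'(0)$ is finite.

To verify (\ref{CM}), set $\beta=1$. Differentiating the Riccati equation
$r'=1-r/A-r^2$ gives $(AI_0^2r')'=I_0^2q$, and hence
\[
r'(A)=\int_0^1\Bigl[\frac{I_0(Au)}{I_0(A)}\Bigr]^2q(pu^2)\,du .
\]
Let $j_n$ be the positive zeros of the Bessel function of order zero. The
product formula $I_0(A)=\prod_n(1+p/j_n^2)$ gives
\[
q=\sum_n\frac2{j_n^2+p},\quad
\frac{I_0(Au)}{I_0(A)}=\prod_n\Bigl[u^2+\frac{1-u^2}{1+p/j_n^2}\Bigr].
\]
Each term and each factor is completely monotone in $p$. This property is
preserved by sums, products and limits, so (\ref{CM}) holds. We have
reached the main result.

\medskip\noindent
\textbf{Theorem 2.} \emph{Consider the oscillator network with any Gaussian
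scale mixture $g$, or the XY model at any positive temperature. Up to
symmetry, the stable stationary solutions are exactly the following, one of
each type:}
\begin{align*}
\text{P: }&\ J_0\le J_c,\ J_1\le2J_c;\\
\text{U: }&\ J_0>J_c,\ J_1\le2J_0;\\
\text{Pn: }&\ J_0>J_c,\ 2J_0<J_1\le J_{\rm Pn}(J_0);\\
\text{S: }&\ J_0\le J_c,\ J_1>2J_c,\ \text{ or }\
J_0>J_c,\ J_1\ge J_{\rm S}(J_0).
\end{align*}
\emph{The curve $J_{\rm S}$ is given by (\ref{JS}), and $J_{\rm Pn}$ is the
unique zero of (\ref{D2}) on the Pn branch. They satisfy}
\[
J_0<J_{\rm S}<2J_0<J_{\rm Pn}<3J_0,
\]
\emph{with $J_{\rm S}/J_0\to1$ and $J_{\rm Pn}/J_0\to3$ as $J_0\to\infty$.
An M solution exists if and only if $J_0>J_c$ and
$J_{\rm S}<J_1<J_{\rm Pn}$. It is unique and has exactly one unstable
direction. Its rotation number is $1$ for $J_1<2J_0$ and $0$ for
$J_1>2J_0$.}
\medskip

The M solution is thus the unstable branch seen in \cite{UKO12}. Bistability
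is confined to one band, whose lower part contains S and U and whose upper
part contains S and Pn. The Pn solution is never the only stable solution.
For the Gaussian density with standard deviation $\sigma$, (\ref{JS})
becomes
\[
J_0=\frac{J_c\,e^{\tau}}{I_0(\tau)},\qquad
J_{\rm S}=\frac{2J_c\,e^{\tau}}{I_0(\tau)+I_1(\tau)},
\]
with $\tau=A^2/(4\sigma^2)$ and $J_c=\sigma\sqrt{8/\pi}$. For the Lorentzian
density it is the straight line $J_{\rm S}=J_0+J_c$.

Finally, we ask whether one-humpedness alone is enough for Theorem 2.
Consider a density that is an even polynomial on $|\omega|\le2$, and choose
$J_1$ so that the S solution has $A=1$. Near this solution, write
\[
p=1+\epsilon,\qquad \epsilon=p_0+2ac\cos\theta+p_2\cos2\theta,
\]
where $c^2=1+p_0+p_2-a^2$ and $b^2=c^2-2p_2$. Then $E$ is a polynomial in
$(a^2,p_0,p_2)$. Evaluate $\rho$, $\eta=\rho_1/\rho$ and
$\zeta=\rho_2/\rho$ at $p=1$. We have
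\[
\mu p-F(p)={\rm const}+\rho\Bigl(\frac{\epsilon^2}2
-\frac{\eta\epsilon^3}6+\frac{\zeta\epsilon^4}{24}+\cdots\Bigr).
\]
Averaging over $\theta$ gives, up to a constant and terms of degree three
or more in $(a^2,p_0,p_2)$,
\begin{align*}
\frac E\rho={}&\Bigl(1+\frac\delta\rho\Bigr)a^2
+\frac12[p_0-(\eta-1)a^2]^2\\
&+\frac14[p_2-(\eta-2)a^2]^2+\frac\Gamma4a^4,
\end{align*}
where $\Gamma=\zeta-3\eta^2+8\eta-10$.

Suppose that $\Gamma>0$, and take $1+\delta/\rho$ small and negative, so
that S has just become unstable. By the implicit function theorem, $E$ has
a nondegenerate local minimum with $a^2\simeq-2(1+\delta/\rho)/\Gamma>0$
and $b,c\simeq1$. This is an M solution with a positive definite even
block, so it is stable. It persists on an open set of $(J_0,J_1)$.

To realize $\Gamma>0$, let $M_j=\int_{-1}^1u^{2j}\sqrt{1-u^2}\,du$ and take
\[
g(\omega)=\frac18-\varepsilon\Bigl(\frac{19\,\omega^2}{M_1}
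+\frac{\omega^{44}}{11M_{22}}\Bigr),\qquad|\omega|\le2,
\]
with $\varepsilon>0$ so small that $g(2)>0$. Extend it to a smooth
one-humped probability density. By (\ref{qr}),
$\rho=\varepsilon(19+2p^{21})$ for $0<p<4$. Hence $\eta=-2$, $\zeta=40$ and
$\Gamma=2$.

\medskip\noindent
\textbf{Theorem 3.} \emph{There is a smooth one-humped density for which a
stable M solution exists on an open set of $(J_0,J_1)$. It branches
continuously from S, has rotation number $1$, and has a nonzero global
order parameter $a/J_0$. It is therefore none of the four phases of
Theorem 2.}
\medskip

In summary, we have classified the stationary solutions of the Mexican-hat
oscillator network and obtained their linear stability diagram. For
Gaussian scale mixtures there are four stable phases, one band of
bistability and one saddle inside it, and the band approaches the wedge
$J_0<J_1<3J_0$ at strong coupling. This also answers the question of
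\cite{UKKO} on the correspondence of stabilities. For these densities the
oscillator network and the XY model have the same stable phases in the same
arrangement, with boundaries given by the same formulas in terms of their
own kernels $q$. For general one-humped densities the correspondence fails,
because the network can have a stable phase that the XY model never has.

Our results concern growing modes in the limit $N\to\infty$. We have not
proved nonlinear stability, excluded time-dependent attractors, or counted
the unstable C solutions. The argument relating growing modes to $H$ does
not use the particular Fourier components of the interaction, so it should
also be useful for the interactions with higher components considered in
\cite{UKO13}.

\end{document}
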